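\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal A^M_{\epsilon,d}}
\newcommand{\Ec}{\mathcal E_{\rm comp}}
\newcommand{\Ef}{\mathcal E_{\rm IF}}

\begin{document}

\title{Synchrosqueezing at the optimal rate: sharp robustness bounds and the
noise limits of instantaneous frequency estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the components of a signal with modulation rate
$\epsilon$ can be recovered under a bounded perturbation and Gaussian white
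noise of level $\sigma$, and show that Synchrosqueezing attains this accuracy.
The upper and lower bounds agree up to constants in all of the noise and
modulation parameters, the confidence level and the length of the time interval.
Neither the ridges nor the number of components need to be known. Components can
be recovered exactly as long as $\sigma\ll\epsilon^{-1/4}$. Their instantaneous
frequencies can be estimated slightly beyond this point, until
$\epsilon\sigma^4$ reaches the order $\log(1/\epsilon)\log\log(1/\epsilon)$. As
an application, we find the minimax threshold for detecting a path in a noisy
planar lattice, closing a gap left by Arias-Castro, Cand\`es, Helgason and
Zeitouni.
\end{abstract}

\section{Introduction}

Synchrosqueezing sharpens a wavelet transform by moving each coefficient to the
frequency indicated by its phase. It is used on observations of the form
\begin{equation}\label{eq:model}
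g=f+e+N,\qquad f=\sum_{k=1}^Kf_k,\qquad f_k(t)=A_k(t)e^{2\pi i\phi_k(t)},
\end{equation}
where the amplitudes $A_k$ and instantaneous frequencies (IFs) $\phi_k'$ change
at a slow rate $\epsilon$, the perturbation $e$ is bounded by $\eta$, and $N$ is
noise of level $\sigma$. One would like to know $K$, the $f_k$ and the $\phi_k'$.

Daubechies, Lu and Wu \cite{DLW} proved that the method has error
$O(\epsilon^{1/3})$ on clean signals. Thakur, Brevdo, Fu\v{c}kar and Wu
\cite{TBFW} showed that this bound survives when $\eta=O(\epsilon)$, or when $N$
is white with $\sigma^2=\epsilon^{2+p}$ for some $p>0$. Stronger and more general
noise was treated by Chen, Cheng and Wu \cite{CCW} and by Yang \cite{Yang}, and
the distribution of the transform was studied in \cite{SWZ}. Wu and Zhou
\cite{WZ} obtained reconstruction bounds that are uniform in time under
nonstationary noise. They take the ridges and $K$ as given, and list the analysis
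of ridge extraction and the estimation of $K$ as open. Liu, Sheu and Wu
\cite{LSW} bound the displacement of a noisy ridge within a known band. For clean
signals, bounds of order $\epsilon$ for ridges, and bounds explicit in the window
length, appear in \cite{CW,CJLL}. Choosing a window to balance bias and variance
is classical in IF estimation \cite{Riedel}. To our knowledge, no matching upper
and lower bounds were available for \eqref{eq:model}.

We provide them in three steps. First, in Section \ref{sec:stab}, we prove a
stability theorem with component error $O(\rho)$ and frequency error
$O(\sqrt{\epsilon\rho})$, where
\begin{equation}\label{eq:rho}
\rho=\epsilon+\eta+\epsilon^{1/5}(\sigma^2U)^{2/5},\qquad
U=u+\log\bigl(1+T(\epsilon/\sigma)^{2/5}\bigr).
\end{equation}
These bounds hold throughout $[0,T]$ with probability at least $1-e^{-u}$. At the
noise levels of \cite{TBFW}, both errors are $O(\epsilon)$.

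Second, in Section \ref{sec:ridge}, we give a ridge extraction rule that finds
$K$ and attains the same bounds from the data. We show in Section
\ref{sec:lower} that no estimator does better.

Third, in Section \ref{sec:strong}, we consider noise so strong that the
components are lost, and find what can still be learned about their frequencies.
For white noise and a single time, the optimal errors have the following orders,
where $\lambda=\epsilon\sigma^4$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
noise level & error in $f_k$ & error in $\phi_k'$\\ \hline
$\sigma\le\epsilon$ & $\epsilon$ & $\epsilon$\\
$\epsilon\le\sigma\le\epsilon^{-1/4}$ & $\epsilon^{1/5}\sigma^{4/5}$ &
$\epsilon^{3/5}\sigma^{2/5}$\\
$\sigma\ge\epsilon^{-1/4}$ & $1$ &
$\min\{1,\ \sqrt\epsilon\,e^{\Theta(\lambda/\log(1+\lambda))}\}$
\end{tabular}
\end{center}
The last entry is closely related to the path detection problem of
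\cite{ACHZ,CZ}. For a path of length $m$, those papers place the threshold between
$(\log m)^{-1}(\log\log m)^{-1/2}$ and $(\log m)^{-1/2}$. We show that it is
$(\log m\,\log\log m)^{-1/2}$.

\section{The Sharp Stability of Synchrosqueezing}\label{sec:stab}

We begin with the signal class of \cite{DLW}, with uniform bounds as in
\cite{CCW}. Fix $0<d<1$ and $M>1$ with $M^2>(1+d)/(1-d)$, so that there is room
for two components.

\begin{defn}[Signals]
For $0<\epsilon\le1$, the class $\cA$ consists of the sums $f$ in
\eqref{eq:model}, together with their decompositions, such that $A_k\in C^1$,
$\phi_k\in C^2$ and, at all times,
\[
M^{-1}\le A_k,\phi_k'\le M,\qquad |A_k'|,|\phi_k''|\le\epsilon\phi_k',\qquad
\phi_k'-\phi_{k-1}'\ge d(\phi_k'+\phi_{k-1}').
\]
\end{defn}

The letters $c,C$ denote positive constants that depend only on $M$, $d$ and the
fixed window $w$ below. Distinct IFs are at least $2d/M$ apart, so $K\le C$.

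\begin{defn}[Noise]
The function $e$ is deterministic with $\|e\|_{L^\infty}\le\eta$. The random
tempered distribution $N$ satisfies, for all complex Schwartz functions $\varphi$,
\begin{equation}\label{eq:subg}
\E\exp\bigl(\Re N(\varphi)\bigr)\le\exp\bigl(\sigma^2\|\varphi\|_{L^2}^2/2\bigr).
\end{equation}
\emph{White noise of level $\sigma$} means $N=\sigma(\dot B_1+i\dot B_2)$, where
$B_1,B_2$ are independent Brownian motions.
\end{defn}

Condition \eqref{eq:subg} covers real and complex white noise, as well as real
centered stationary Gaussian noise with spectral density at most $\sigma^2$. We
observe $g$ on the whole line. Let $T\ge0$ and $u\ge2$, and define $\rho$ by
\eqref{eq:rho}, dropping its last term if $\sigma=0$. We use the window length
$L=(7M^2/d)\sqrt{\rho/\epsilon}$. Directly from the definitions,
\begin{equation}\label{eq:L}
L\ge\frac{7M^2}{d},\quad \epsilon L^2\le C\rho,\quad
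\frac\rho L\le\sqrt{\epsilon\rho},\quad \frac{\sigma^2U}{L}\le\rho^2,\quad
u+\log\Bigl(1+\frac TL\Bigr)\le U.
\end{equation}

Let $\wh w(\xi)=\int w(t)e^{-2\pi i\xi t}dt$ be an even function in
$C_0^\infty(-1,1)$ with $0\le\wh w\le1$ and $\wh w=1$ on $[-\frac12,\frac12]$.
Our mother wavelet is given by $\wh\psi(\xi)=\wh w(L(\xi-1))$, and
$\mathcal R_\psi=\int\wh\psi(\xi)\,d\xi/\xi\ge1/(2L)$. For a Schwartz function
$v$, put
\[
V_g^v(a,b)=\frac1{aL}\int g(t)\,v\Bigl(\frac{t-b}{aL}\Bigr)e^{-2\pi i(t-b)/a}dt.
\]
Then $V_g:=V_g^w$ equals $a^{-1/2}W_g$, where $W_g$ is the continuous wavelet
transform of \cite{TBFW}. The phase transform is
$\omega_g=\Re\bigl(\partial_bV_g/(2\pi iV_g)\bigr)$. We only use scales
$a\in[1/(2M),2M]$.

\begin{defn}[Synchrosqueezing]
The Synchrosqueezing transform at time $b$ is the complex measure
\[
S_b(I)=\frac1{\mathcal R_\psi}\int_{\Gamma_b(I)}V_g(a,b)\frac{da}a,\qquad
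\Gamma_b(I)=\{a:|V_g(a,b)|>\rho,\ \omega_g(a,b)\in I\}.
\]
\end{defn}

This is the normalized zero-width limit of the transform in \cite{DLW,TBFW}, with
the threshold applied to $V_g$. Write $x_k=L(1-a\phi_k'(b))$ and
$x_*=\min_k|x_k|$. The scale bands $Z_k=\{(a,b):|x_k|<1\}$ lie within our range
of scales. They are disjoint, because $|x_k-x_l|\ge Ld/M^2\ge7$ for $k\ne l$.

\begin{thm}\label{thm:stab}
Let $f\in\cA$ and $\rho\le1$. With probability at least $1-\frac12e^{-u}$, the
following hold for all $b\in[0,T]$ and all $k$.
\begin{enumerate}
\item On $Z_k$, wherever $V_g\neq0$, we have
$|V_g|\,|\omega_g-\phi_k'(b)|\le C\sqrt{\epsilon\rho}$. Outside all the bands,
$|V_g|\le C\rho\sqrt{\log(2+x_*)}$.
\item Let $I$ be any interval that contains all points within $1/L$ of
$\phi_k'(b)$ and no point farther than $7M/L$ from it. Then
\[
|S_b(I)-f_k(b)|\le C\rho,\qquad
\int_I|\xi-\phi_k'(b)|\,d|S_b|(\xi)\le C\sqrt{\epsilon\rho}.
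\]
\end{enumerate}
The lower bound on the amplitudes $A_k$ is not needed for this theorem.
\end{thm}

\begin{proof}
Let $w_1=w'/(2\pi i)$, so that $\wh w_1(x)=x\wh w(x)$. Differentiating $V_g$ gives
\begin{equation}\label{eq:omega}
aL\,(\omega_g-\phi_k'(b))=x_k-\Re(V_g^{w_1}/V_g).
\end{equation}
For $v\in\{w,w_1\}$, set $R^v=V_g^v-\sum_kf_k(b)\wh v(x_k)$. Since
$|f_k(b+s)-f_k(b)e^{2\pi i\phi_k'(b)s}|\le C\epsilon(|s|+s^2)$,
\begin{equation}\label{eq:res}
|R^v|\le C(\epsilon L^2+\eta)+|V_N^v|\le C\rho+|V_N^v|.
\end{equation}

To bound the noise, cover the scales and times by boxes
$[a_0,a_0+1/L]\times[b_0,b_0+L]$, where $b_0\in L\Z\cap[0,T]$ and the $a_0$ are
spaced by $1/L$. In one box, write $a=a_0+\alpha/L$, $b=b_0+\beta L$ and
$t=b_0+Ly$. Then $|V_N^v|=|N(\varphi)|$ for
\[
\varphi(t)=\frac1{aL}\,v\Bigl(\frac{y-\beta}a\Bigr)e^{-2\pi iLy/a}.
\]
Each of $\varphi,\partial_\alpha\varphi,\partial_\beta\varphi,
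\partial_\alpha\partial_\beta\varphi$ has $L^2(dt)$ norm at most $CL^{-1/2}$. The
supremum of a smooth function $Y$ on $[0,1]^2$ is at most the integral of
$|Y|+|\partial_\alpha Y|+|\partial_\beta Y|+|\partial_\alpha\partial_\beta Y|$.
Hence \eqref{eq:subg} and Jensen's inequality give
$\E\exp(cL\sigma^{-2}\sup|V_N^v|^2)\le2$, and so
\[
\P\Bigl(\sup_{\rm box}|V_N^v|>C\sigma\sqrt{s/L}\Bigr)\le2e^{-s}.
\]
The function $x_*$ varies by at most $C$ on a box. For each $b_0$ and each
integer $j\ge0$, at most $C$ boxes have $\lfloor x_*(a_0,b_0)\rfloor=j$. On these
boxes take $s=U+2\log(2+j)+C'$, with $C'$ large. A union bound, \eqref{eq:L} and
\eqref{eq:res} show that with probability at least $1-\frac12e^{-u}$,
\begin{equation}\label{eq:R}
|R^w|+|R^{w_1}|\le C\rho\sqrt{\log(2+x_*)}
\end{equation}
at all scales and all $b\in[0,T]$. We work on this event.

Outside the bands, $V_g=R^w$ and $V_g^{w_1}=R^{w_1}$. On $Z_l$ we have
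$x_lV_g-V_g^{w_1}=x_lR^w-R^{w_1}$, so \eqref{eq:omega} gives
\begin{equation}\label{eq:prod}
|V_g|\,|\omega_g-\phi_l'(b)|\le C\rho/L\qquad\text{on }Z_l.
\end{equation}
This proves the first part.

For the second part, fix $b$ and regard the bands as sets of scales. We claim that
$|V_g|\le C\rho$ on the symmetric difference of $\Gamma_b(I)$ and $Z_k$, and that
this set has measure at most $C/L$. There are three cases.
\begin{itemize}
\item If $a\in Z_k\setminus\Gamma_b(I)$, then either $|V_g|\le\rho$ or
$|\omega_g-\phi_k'(b)|>1/L$, and \eqref{eq:prod} applies.
\item If $a\in Z_l\cap\Gamma_b(I)$ with $l\ne k$, then
$|\omega_g-\phi_l'(b)|\ge2d/M-7M/L\ge1/L$, and \eqref{eq:prod} applies again.
\item If $a\in\Gamma_b(I)$ lies in no band, then $|V_g|>\rho$,
\eqref{eq:omega} and \eqref{eq:R} give
$x_*\le|x_k|\le14M^2+C\sqrt{\log(2+x_*)}$. Thus $x_*\le C$, and
$|V_g|\le C\rho$ by \eqref{eq:R}.
\end{itemize}
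In each case $x_*\le C$, which confines $a$ to a set of measure $C/L$ and proves
the claim. Since $\int_{Z_k}\wh w(x_k)\,da/a=\mathcal R_\psi\ge1/(2L)$ and
$|R^w|\le C\rho$ on $Z_k$, we obtain $|S_b(I)-f_k(b)|\le C\rho$. Moreover,
$|V_g|\,|\omega_g-\phi_k'(b)|\le C\rho/L$ throughout $\Gamma_b(I)$. This follows
from \eqref{eq:prod} on $Z_k$, and from the claim and the width of $I$ elsewhere.
Integrating over $\Gamma_b(I)$, which has measure at most $C/L$, gives the last
estimate.
\end{proof}

To compare with \cite{TBFW}, take $\eta=O(\epsilon)$, $\sigma^2=\epsilon^{2+p}$,
$u=\epsilon^{-p}$ and $T=0$, with $\epsilon$ small. Then $\rho\asymp\epsilon$ and
$L\asymp1$, and the reconstruction error is $O(\epsilon)$. If one integrates only
over the narrower band of half-width $\epsilon^{1/3}$ used there, the moment
bound still gives the error $O(\epsilon^{2/3})$. The logarithm in part 1 comes
from the union over scales. It is absent when $\sigma=0$, or when a single point
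$(a,b)$ is considered.

\section{Ridge Extraction and Reconstruction}\label{sec:ridge}

Theorem \ref{thm:stab} requires the position of each ridge to within $O(1/L)$.
Thresholding at a single time searches about $L$ frequencies, which would cost a
factor $\log L$ in the admissible noise power. We avoid this loss by asking a
ridge to persist. Following paths through the time-frequency plane is a familiar
idea \cite{CHT}, and our rule is a relative of the significant runs of
\cite{ADH}.

\subsection{Persistent frequencies}

Let $\mathcal J$ be a finite interval of integers and
$H=1+\lceil\log_2|\mathcal J|\rceil$. Suppose that some of the cells $(t,j)$,
$0\le t<H$, $j\in\mathcal J$, are marked. We call $j_0$ \emph{persistent} if there
is a path $(t,j_t)_{0\le t<H}$ with $|j_{t+1}-j_t|\le1$ such that, for every
$1\le m\le H$, more than half of its first $m$ cells are marked. This can be
checked by dynamic programming.

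\begin{lem}\label{lem:track}
Let $y_1,\dots,y_K$ take values in $[\min\mathcal J,\max\mathcal J]$, with
$|y_k(t+1)-y_k(t)|\le1$, and let $D\ge1$. Call a cell wrong if it is unmarked and
$\min_k|j-y_k(t)|\le\frac12$, or marked and $\min_k|j-y_k(t)|>D$. Suppose that for
every $m$, any $m$ cells with distinct times are all wrong with probability at
most $p^m$. Then with probability at least $1-CK\sqrt p$, the persistent set is
within Hausdorff distance $D$ of $\{y_k(0)\}$. The constant is absolute.
\end{lem}

\begin{proof}
We may assume $6\sqrt p\le\frac12$. A given path of $m$ cells has at least $m/2$
wrong cells with probability at most $(2\sqrt p)^m$. Applying this to the paths
$\lfloor y_k(t)+\frac12\rfloor$ and summing over $m$ and $k$, we see that all
their starting points are persistent, except with probability $CK\sqrt p$.

Now suppose $\min_k|j-y_k(0)|>D+2(m-1)$, where $m\le H$. Any marked cell among
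the first $m$ cells of a path from $j$ is wrong. There are at most $3^m$ such
initial segments, so $j$ is persistent with probability at most $(6\sqrt p)^m$.
At most $4K$ integers have their distance in $(D+2(m-1),D+2m]$. The probability
that some $j$ at distance greater than $D$ is persistent is therefore at most
$4K\sum_{m\ge1}(6\sqrt p)^m+|\mathcal J|(6\sqrt p)^H\le CK\sqrt p$.
\end{proof}

\subsection{The estimators}

For each $b_0\in L\Z\cap[0,T]$, carry out the following steps.
\begin{enumerate}
\item Take $\mathcal J=\Z\cap[L,4M^2L]$, and mark $(t,j)$ if
$|V_g(2ML/j,\,b_0+tL)|>1/(2M)$.
\item Split the frequencies $j/(2ML)$, with $j$ persistent, into groups at every
gap longer than $d/M$. Let $\wh K$ be the number of groups. Let $I_k$ be the
interval of half-width $4M/L$ centered at the smallest point of the $k$th group.
\item For $b\in[b_0,b_0+L)$, set
\[
\wh f_k(b)=S_b(I_k),\qquad
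\wh\omega_k(b)=\frac1{|S_b|(I_k)}\int_{I_k}\xi\,d|S_b|(\xi).
\]
\end{enumerate}

\begin{thm}\label{thm:upper}
There is $\rho_0=\rho_0(M,d)\in(0,1]$ with the following property. If
$\rho\le\rho_0$ and $f\in\cA$, then with probability at least $1-e^{-u}$, for all
$b\in[0,T]$ and all $k$,
\[
\wh K=K,\qquad|\wh f_k(b)-f_k(b)|\le C\rho,\qquad
|\wh\omega_k(b)-\phi_k'(b)|\le C\sqrt{\epsilon\rho}.
\]
\end{thm}

\begin{proof}
Put $y_k(t)=2ML\phi_k'(b_0+tL)$. Its steps are at most $2M^2\epsilon L^2\le1$ when
$\rho_0$ is small. At the cell $(t,j)$ we have $x_k=L(j-y_k(t))/j$. So
$|x_k|\le\frac12$ if $|j-y_k(t)|\le\frac12$, and $|x_k|>1$ if
$|j-y_k(t)|>D:=4M^2$. By \eqref{eq:res} and $A_k\ge1/M$, a wrong cell has
$|V_N|\ge1/(4M)$ when $\rho_0$ is small.

Take $m$ cells with distinct times $t_l$, and write their noise coefficients as
$N(\varphi_l)$. Since $|\varphi_l(b_0+Ly)|\le CL^{-1}(1+|y-t_l|)^{-2}$, we have
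$\|\sum_lz_l\varphi_l\|_{L^2}^2\le Cm/L$ for all $z_l\in\{\pm1,\pm i\}$. If all
the cells are wrong, one of these $4^m$ choices gives
$\Re N(\sum_lz_l\varphi_l)\ge m/(4\sqrt2M)$. By \eqref{eq:subg} and \eqref{eq:L},
Lemma \ref{lem:track} applies with $p=4e^{-cU/\rho^2}$. The probability that its
conclusion fails for some $b_0$ is at most
$C(1+T/L)e^{-cU/(2\rho^2)}\le\frac12e^{-u}$ for small $\rho_0$.

Otherwise, the persistent frequencies are within Hausdorff distance $2M/L$ of
$\{\phi_k'(b_0)\}$. As $4M/L<d/M$, there is exactly one group for each component.
On $[b_0,b_0+L)$ each IF moves by at most $\epsilon ML\le M/L$, so the center of
$I_k$ stays within $3M/L$ of $\phi_k'(b)$. Thus part 2 of Theorem \ref{thm:stab}
applies to $I_k$. It gives the bound for $\wh f_k$, and hence
$|S_b|(I_k)\ge1/(2M)$. The moment estimate then gives the bound for
$\wh\omega_k$.
\end{proof}

\section{Optimality of the Bounds}\label{sec:lower}

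From now on, $N$ is white noise of level $\sigma$. An estimator is any procedure,
possibly randomized, that returns functions $\wh f_k,\wh\omega_k$ for
$k=1,2,\dots$. Let $\Ec$ be the infimum of the numbers $r$ for which some
estimator satisfies
\[
\P\Bigl(\sup_{b\in[0,T]}\max_{k\le K}|\wh f_k(b)-f_k(b)|>r\Bigr)\le e^{-u}
\]
for all $f\in\cA$ and $\|e\|_{L^\infty}\le\eta$. Define $\Ef$ in the same way
using $|\wh\omega_k(b)-\phi_k'(b)|$.

\begin{thm}\label{thm:minimax}
For all $0<\epsilon\le1$, $\eta,\sigma,T\ge0$ and $u\ge2$,
\[
c\min(1,\rho)\le\Ec\le C\min(1,\rho),\qquad
\Ef\ge c\sqrt{\epsilon\min(1,\rho)}.
\]
If $\rho\le\rho_0$, then also $\Ef\le C\sqrt{\epsilon\rho}$.
\end{thm}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:upper}, and from the estimator
$\wh f_k=0$ when $\rho>\rho_0$. For the lower bounds we use the standard reduction
to testing \cite{Tsy}. It suffices to show $\Ec\ge cr$ and
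$\Ef\ge c\sqrt{\epsilon r}$ when $r$ is any one of the three terms of $\rho$,
truncated at $1$.

First let $r=\epsilon$. Choose $M^{-1}<\xi_1<\xi_2<M$ with
$\xi_2-\xi_1>d(\xi_2+\xi_1)$, and put $\tau=c\epsilon$. The sum
$e^{2\pi i\xi_1t}+e^{2\pi i\xi_2t}$ has the second decomposition
\[
f_1=e^{2\pi i\xi_1t}\bigl(1+\tau e^{2\pi i(\xi_2-\xi_1)t}\bigr),\qquad
f_2=(1-\tau)e^{2\pi i\xi_2t}.
\]
Here $A_1-1$, $A_1'$, $\phi_1'-\xi_1$ and $\phi_1''$ are $O(\tau)$, so both
decompositions belong to $\cA$ when $c$ is small. Their values of $f_1(0)$ differ
by $\tau$, and those of $\phi_1'(0)$ by $\tau(\xi_2-\xi_1)/(1+\tau)$. They produce
the same data, which proves this case.

For the other two terms, take a real $\vartheta\in C_0^\infty(-\frac12,\frac12)$
with $\vartheta(0)=\vartheta'(0)=1$. Let $\ell=\sqrt{r/\epsilon}$ and
$m=1+\lfloor T/\ell\rfloor$, and define
\[
f^*(t)=e^{2\pi it},\qquad
f^j(t)=\exp\bigl(2\pi i[t+c_1r\,\vartheta(t/\ell-j)]\bigr),\quad0\le j<m.
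\]
For small $c_1$ these signals lie in $\cA$, and
\[
\|f^j-f^*\|_{L^\infty}\le r,\qquad
\|f^j-f^*\|_{L^2}^2\le\tfrac1{10}r^{5/2}\epsilon^{-1/2}.
\]
At time $j\ell\in[0,T]$, the signal $f^j$ differs from all the others by at least
$cr$ in value and by $c_1\sqrt{\epsilon r}$ in IF. If $r=\min(1,\eta)$, the
perturbation $e=f^0-f^*$ makes $f^*$ indistinguishable from $f^0$, and we are
done.

Finally, let $r=\min(1,\epsilon^{1/5}(\sigma^2U)^{2/5})$ and $e=0$. An estimator
whose error is less than half the relevant separation yields disjoint events
$E_*,E_0,\dots,E_{m-1}$, each having probability at least $1-e^{-u}$ under its own
signal. Then $\P_*(E_j)\le e^{-u}/m$ for some $j$. Since
$\ell\le(\sigma/\epsilon)^{2/5}U^{1/5}$, we have
$u+\log m\ge U-\frac15\log U-\log2\ge U/2$. The likelihood ratio $d\P_j/d\P_*$ has
second moment $\exp(\|f^j-f^*\|_{L^2}^2/\sigma^2)\le e^{U/10}$. By the
Cauchy--Schwarz inequality,
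\[
(1-e^{-2})^2\le\P_j(E_j)^2\le e^{-U/2}e^{U/10}\le e^{-4/5},
\]
which is false.
\end{proof}

In particular, with $\eta=T=0$ and $u$ fixed, $\Ec\to0$ as $\epsilon\to0$ if and
only if $\sigma=o(\epsilon^{-1/4})$. The dependence on $T$ is also necessary. When
$\sigma>0$, no small error bound can hold for all $b\in\R$ at once, so the white
noise statement of \cite{TBFW} should be read with $b$ fixed.

Everything so far also holds for real signals $\sum A_k\cos(2\pi\phi_k)$ in real
noise. For the upper bounds, apply the method to $2g$. The conjugate components
have main terms $\wh v(L(1+a\phi_k'))=0$, so they only contribute $O(\epsilon L^2)$
to \eqref{eq:res}. The lower bounds carry over because the real data are the real
part of the complex data.

\section{Aspects of the Strong Noise Regime}\label{sec:strong}

In this section $\eta=T=0$, the number $u\ge2$ is fixed, and constants may depend
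on $u$. When $\lambda=\epsilon\sigma^4$ is large, each time-frequency cell carries
much less signal energy than noise energy. The IFs can nevertheless be located by
combining many cells.

\begin{thm}\label{thm:strong}
Let $\lambda=\epsilon\sigma^4\ge1$ and $\Phi=\lambda/\log(1+\lambda)$. Then
\[
c\min\bigl\{1,\sqrt\epsilon\,e^{c\Phi}\bigr\}\le\Ef\le
C\min\bigl\{1,\sqrt\epsilon\,e^{C\Phi}\bigr\}.
\]
\end{thm}

Thus, for small $\epsilon$, we have $\Ef\le C\epsilon^{1/4}$ if
$\lambda\le c\log(1/\epsilon)\log\log(1/\epsilon)$, while $\Ef\ge c$ if
$\lambda\ge C\log(1/\epsilon)\log\log(1/\epsilon)$. Since one can always add
noise, the theorem also gives $\Ef\le C\sqrt\epsilon$ for all $\lambda\le1$.
Together with Theorem \ref{thm:minimax}, this establishes the table in the
introduction.

\subsection{Detecting a faint ridge}

Polynomial statistics were introduced for path detection by Chatterjee and
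Zeitouni \cite{CZ}, and sums over chains are used for directed polymers in
\cite{BL}. We gain a further logarithm by adapting the chains to a stretch of the
path with nearly maximal slope. The principle that a Lipschitz function is almost
affine on such a stretch is well known (see, e.g., \cite{BJLPS}).

\begin{lem}\label{lem:chain}
Let $J$ be a sufficiently large integer, $n=\lceil e^{4J}\rceil+1$ and
$\mathcal B=\{0,\dots,n-1\}\times\{-2n,\dots,2n\}$. There is a family $\mathcal Q$
of at most $C^J$ homogeneous multilinear polynomials of degree $J+1$ in the
variables $(X_x)_{x\in\mathcal B}$, with nonnegative coefficients, such that:
\begin{enumerate}
\item the squares of the coefficients of each $Q\in\mathcal Q$ sum to at most
$(C/(J\log J))^J$;
\item for every path $(t,y(t))_{0\le t<n}$ in $\mathcal B$ with
$|y(t+1)-y(t)|\le1$, some $Q\in\mathcal Q$ takes a value at least $e^{-8J}$ at the
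indicator of the path.
\end{enumerate}
\end{lem}

\begin{proof}
We index $\mathcal Q$ by an integer $m\in[e^{2J},n-1]$ and a slope
$\theta\in m^{-1}\Z\cap[-1,1]$. Put
\[
h(t)=\frac tJ\log\frac mt,\qquad
\mathcal T=\Z\cap[me^{-J},me^{-\sqrt J}],\qquad
\Lambda=\sum_{t\in\mathcal T}\frac1{h(t)}.
\]
Then $h\ge1$ on $\mathcal T$, and comparison with an integral gives
$\Lambda\ge cJ\log J$. Define
\[
G(t,j)=\frac{\mathbf 1_{\mathcal T}(t)}{\Lambda h(t)}\,e^{-|j-\theta t|/h(t)},
\qquad
Q=\sum_{x_0,\dots,x_J\in\mathcal B}X_{x_0}\prod_{l=1}^JG(x_l-x_{l-1})X_{x_l}.
\]
Times increase strictly along a chain, so different chains give different
multilinear monomials. Since $\sum_{t,j}G(t,j)^2\le C/\Lambda$ and
$|\mathcal B|\le C^J$, the first statement follows.

Given $y$, choose integers $0\le s_0<s_1\le n-1$ to maximize
\[
\frac{y(s_1)-y(s_0)}{s_1-s_0}+\frac{\log(s_1-s_0)}J.
\]
Let $m=s_1-s_0$ and let $\theta$ be the slope of this chord. Comparison with the
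pair $(0,n-1)$ gives $m\ge e^{2J}$. The function $z(s)=y(s)-\theta s$ satisfies
$z(s_0)=z(s_1)$ and, by maximality, $z(s+t)-z(s)\le h(t)$. As $h$ increases on
$(0,m/e]$, for $t\in\mathcal T$ we get
\[
\sum_{s=s_0}^{s_1-t}\bigl(z(s+t)-z(s)\bigr)
=\sum_{j=0}^{t-1}\bigl(z(s_1-j)-z(s_0+j)\bigr)\ge-2t\,h(t).
\]
Using $|x|\le2h(t)-x$ for $x\le h(t)$, we conclude that
\begin{equation}\label{eq:flat}
\sum_{s=s_0}^{s_1-t}|z(s+t)-z(s)|\le4m\,h(t).
\end{equation}

Choose $t_0$ uniformly from $\Z\cap[s_0,s_0+m/2]$. Choose increments
$t_l-t_{l-1}$, $1\le l\le J$, independently with probabilities $1/(\Lambda h(t))$
on $\mathcal T$. The chain stays in $[s_0,s_1]$, because
$Je^{-\sqrt J}\le\frac12$. Given the increments, $t_{l-1}$ is uniform on at least
$m/2$ integers. So by \eqref{eq:flat}, the ratio
$r_l=|z(t_l)-z(t_{l-1})|/h(t_l-t_{l-1})$ has mean at most $8$. The value of $Q$ at
the indicator of the path is at least $\E\exp(-\sum_lr_l)$, which is at least
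$e^{-8J}$ by Jensen's inequality.
\end{proof}

We will use the following form of a classical estimate for polynomials. Suppose
that $P$ has degree $q\ge1$ and leading coefficient at least $\alpha^q$, where
$\alpha>0$. If $s$ is uniform on $[0,1]$, then
\begin{equation}\label{eq:small}
\P\bigl(|P(s)|<(\alpha\tau)^q\bigr)\le3\sqrt\tau\qquad(\tau>0).
\end{equation}
Indeed, factoring $P$ and applying H\"older's inequality gives
$\E|P(s)|^{-1/(2q)}\le\alpha^{-1/2}\sup_{z\in\mathbb C}\int_0^1|s-z|^{-1/2}ds
\le3\alpha^{-1/2}$. Markov's inequality then gives \eqref{eq:small}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:strong}]
A constant estimator has error at most $M$, so we may assume that $\epsilon$ is
small. Let $\ell=c_0\epsilon^{-1/2}$, with $c_0$ small, and set
\[
Y_{t,j}=\frac1\ell\int_{t\ell}^{(t+1)\ell}g(b)e^{-2\pi ijb/\ell}db
=F_{t,j}+N_{t,j},\qquad t,j\in\Z,
\]
where $F$ is the contribution of $f$. The $N_{t,j}$ are independent circular
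Gaussian variables with $\E|N_{t,j}|^2=\varsigma:=2\sqrt\lambda/c_0\ge1$. The
curves $y_k(t)=\ell\phi_k'(t\ell)$ have Lipschitz constant $Mc_0^2\le1$.
Integration by parts shows that $f_k$ contributes at most $C/|j-y_k(t)|$ to
$|F_{t,j}|$ when this distance is at least $2$. If $|j-y_k(t)|\le\frac12$,
freezing the amplitude and frequency of $f_k$ gives
\begin{equation}\label{eq:F}
|F_{t,j}|\ge\frac2{\pi M}-Cc_0-\frac C\ell\ge\frac1{2M}.
\end{equation}

Fix a small $p>0$, and put $\tau=p^2/9$ and $\alpha=e^{-4}/(2M)$. Take $J,n$ as in
Lemma \ref{lem:chain}, with $J=\lceil C_1\Phi\rceil$ and $C_1\ge2$ large. Then
$J\log J\ge C_1\lambda/2$. To a coarse cell $(t,j)$ we associate the box
$\mathcal B+(tn,jn)$. Draw an independent copy $N'$ of the array $(N_{t,j})$ and,
independently for each coarse cell, a uniform $s\in[0,1]$. On the box, set
\[
X_x=\bigl|sY_x+\sqrt{1-s^2}\,N_x'\bigr|^2-\varsigma,
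\]
and mark the cell if $\max_{Q\in\mathcal Q}|Q(X)|\ge(\alpha\tau)^{2J+2}$. Marks
at different coarse times are independent. The array $X$ has the same law as
$(|sF_x+N_x|^2-\varsigma)_x$, with $s$ independent of $N$.

Suppose that $|j-y_k(tn)/n|\le\frac12$ for some $k$. The rounded curve $y_k$ then
crosses the box. For fixed $N$, each $Q((|sF_x+N_x|^2-\varsigma)_x)$ is a
polynomial in $s$ whose coefficient of $s^{2J+2}$ is $Q((|F_x|^2)_x)$. By
\eqref{eq:F} and Lemma \ref{lem:chain}, this coefficient is at least
$\alpha^{2J+2}$ for some deterministic $Q$. By \eqref{eq:small}, the cell is
unmarked with probability at most $p$.

Next suppose that $F=0$ on the box. The $X_x$ are then independent and centered,
with variance $\varsigma^2$. Chebyshev's inequality and a union bound over
$\mathcal Q$ bound the probability of a mark by
\[
\varsigma^2\bigl(C_p\,\varsigma^2/(J\log J)\bigr)^J,
\]
where $C_p$ depends on $p$ but not on $C_1$. This is at most $p/2$ when $C_1$ is
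large. If we only know that $|j-y_k(tn)/n|>D$ for all $k$, where $D\ge5$, then
$\sum|F_x|^2\le C/(D-3)^2$ over the box. The data in the box are therefore within
total variation distance $C/(D-3)$ of pure noise. For large $D$, the probability
of a mark is at most $p$.

Now apply Lemma \ref{lem:track} to the curves $y_k(tn)/n$, with
$\mathcal J=\{0,\dots,\lceil M\ell/n\rceil\}$ and $p$ chosen so that
$CK\sqrt p\le e^{-u}$ for all admissible $K$. With probability at least
$1-e^{-u}$, the persistent frequencies $jn/\ell$ are within Hausdorff distance
$Dn/\ell\le C\sqrt\epsilon\,e^{C\Phi}$ of $\{\phi_k'(0)\}$. If $2Dn/\ell<d/M$,
grouping them as in Section \ref{sec:ridge} identifies each IF. Otherwise the
constant estimator already satisfies the asserted bound.
\end{proof}

\subsection{Hiding a ridge}

For the lower bound we need a random Lipschitz curve that rarely follows any
prescribed curve for long. This is the strategy of \cite{ACHZ}, which uses the
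unpredictable paths of \cite{BPP,HM}. Those paths give each of $J$ scales a share
$1/J$ of the available slope. In our construction the scales compete in a
tournament, so that among any $R$ consecutive scales some control a share of
order $R/J$. We estimate joint densities instead of conditioning on the past.

We use Ball's theorem \cite{Ball} that a central section of codimension $k$ of a
unit cube has volume at most $2^{k/2}$. By the Brunn--Minkowski inequality, the
same holds for all sections. Consequently, let $\zeta$ be uniform on a unit cube,
and let $v_1,\dots,v_k$ span a parallelepiped of volume $V>0$. Then
$(\langle v_l,\zeta\rangle)_{l\le k}$ has density at most $2^{k/2}/V$.

\begin{lem}\label{lem:curve}
Let $J\ge3$ be an integer and $n=3^{J-2}$. There is a random $1$-Lipschitz
function $\gamma$ on $[0,n]$, with $\gamma(0)=\gamma(n)=0$, such that for all real
$y_1,\dots,y_{n-1}$ and all $0\le\kappa\le c/(J\log J)$,
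\[
\E\exp\Bigl(\kappa\sum_{t=1}^{n-1}\frac1{1+(\gamma(t)-y_t)^2}\Bigr)
\le1+C\kappa J\log J.
\]
\end{lem}

\begin{proof}
\emph{Construction.} Let $H=\lceil\log_3J\rceil$, $\beta=3^{-H}$ and
$\ell_r=n3^{-r}$, so that $1/(3J)<\beta\le1/J$. Let $\mathsf d_r(x)$ be the $r$th
ternary digit of $x/n$. It is constant on the triadic subintervals of $[0,n)$ of
depth $r$, which have length $\ell_r$. For an integer $0\le a<J$, write
$a=\sum_{q<H}a_q3^q$ in base $3$, and define
\[
P_q(a)=3^{q+1}\bigl(\lfloor a/3^{q+1}\rfloor+3\bigr),\qquad
E_a=\{x\in[0,n):\mathsf d_{P_q(a)}(x)=a_q\text{ for all }0\le q<H\}.
\]
We have $a+2\cdot3^{q+1}<P_q(a)\le a+3^{q+2}$, so $a<P_0(a)<P_1(a)<\cdots$. Hence
$|E_a\cap I|=\beta|I|$ for each triadic interval $I$ of depth $a$. The position
$P_q(a)$ depends only on the digits of $a$ above $a_q$. By considering the highest
digit in which two indices differ, we see that the sets $E_a$ are disjoint.

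To each triadic interval $I$ of depth $a<J$ we attach two functions. The first is
\[
\varphi_I(x)=|E_a\cap I\cap[0,x]|-\beta\,|(I+2|I|)\cap[0,x]|.
\]
The second is the plateau $\Pi_I$, which equals $\beta|I|$ within distance $|I|$
of $I$ and decreases linearly to $0$ at distance $2|I|$. Both vanish at distance
$2|I|$ or more from $I$. Almost everywhere,
$\sum_I|\varphi_I'|\le1+J\beta\le2$ and $\sum_I|\Pi_I'|\le2J\beta\le2$. Put
\[
v_x=(\varphi_I(x),\Pi_I(x))_I,\qquad
\tilde v_x=v_x-(1-x/n)v_0-(x/n)v_n,\qquad
\gamma(x)=\tfrac14\langle\tilde v_x,\zeta\rangle,
\]
where $\zeta$ has independent coordinates, uniform on $[-\frac12,\frac12]$. Then
$\gamma$ is $1$-Lipschitz and vanishes at $0$ and $n$.

Let $\{0,n\}\subset S\subset\{0,\dots,n\}$. For an integer $t\in[0,n]\setminus S$,
let $\delta(t,S)$ be the Euclidean distance from $v_t$ to the span of
$\{v_s:s\in S\}$. The main estimate is
\begin{equation}\label{eq:key}
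\sum_{t\notin S}\frac1{\delta(t,S)}\le C|S|\,J\log J.
\end{equation}
If a linear combination $\Psi$ of the $\varphi_I$ and $\Pi_I$ vanishes on $S$ and
has coefficient vector $z$, then $\delta(t,S)\ge|\Psi(t)|/|z|$. We will prove
\eqref{eq:key} by constructing such combinations.

\emph{Distances.} For each $t$, fix a nearest point $s\in S$, and define $r=r(t)$
by $3\ell_r\le|t-s|<9\ell_r$. Then $2\le r<J$. The plateau of the depth $r$
interval containing $t$ vanishes on $S$, so
\begin{equation}\label{eq:base}
\delta(t,S)\ge\beta\ell_r.
\end{equation}
Call $t$ \emph{$R$-crowded} if some $s'\in S$ satisfies
$3^{-R}\ell_r<|s'-s|<3^R\ell_r$. We claim that if $R=3^{q+3}$ with $q\ge0$, and
$t$ is not $R$-crowded, then
\begin{equation}\label{eq:gain}
\delta(t,S)\ge cR\beta\ell_r.
\end{equation}

One of $0,n$ is at distance at least $n/2>\ell_r$ from $s$, and hence at distance
at least $3^R\ell_r$. It follows that $R\le r<J$, and in particular $q<H$.
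Consider the $3^{q+1}$ indices $a$ with
$\lfloor a/3^{q+1}\rfloor=\lfloor r/3^{q+1}\rfloor-2$. They are nonnegative, they
share the position $P=P_q(a)$, and they satisfy
\[
r-3^{q+2}<a<r-3^{q+1},\qquad P_{q'}(a)<r\quad(q'<q),\qquad r<P\le r+3^{q+1}.
\]
Let $I^*$ be a triadic interval of depth $r$ between $s$ and $t$, and let
$\mathcal C=[s-3^{-R}\ell_r,s+3^{-R}\ell_r]$. As $|\mathcal C|<\ell_P$, the digit
$\mathsf d_P$ takes at most two values on $\mathcal C\cap[0,n)$. Choose $a_q$ to
be a value that it omits. Then choose $a_{q-1},\dots,a_0$ in turn, taking $a_{q'}$
to be the constant value of $\mathsf d_{P_{q'}(a)}$ on $I^*$. The remaining $H-q$
conditions in the definition of $E_a$ involve distinct positions beyond $r$.
Therefore
\[
E_a\cap\mathcal C=\emptyset,\qquad|E_a\cap I^*|=3^q\beta\ell_r.
\]
Let $I\supset I^*$ be the triadic interval of depth $a$, so that
$27\ell_r\le|I|\le3^{R/3}\ell_r$. The point $t$ and the set $\mathcal C$ lie
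within distance $|I|$ of $I$. In that region $\Pi_I=\beta|I|$, while
$\varphi_I(x)=|E_a\cap I\cap[0,x]|$ takes values in $[0,\beta|I|]$. Thus
\[
\Psi=\varphi_I-\frac{\varphi_I(s)}{\beta|I|}\,\Pi_I
\]
vanishes on $\mathcal C$, and $|\Psi(t)|\ge|E_a\cap I^*|$. It also vanishes at
distance $4|I|$ or more from $s$, and $4|I|<3^R\ell_r$. Since $t$ is not
$R$-crowded, $\Psi$ vanishes on $S$. Its coefficient vector has length at most
$\sqrt2$, which proves \eqref{eq:gain}.

\emph{Counting.} We next show that for integers $R\ge1$,
\begin{equation}\label{eq:count}
\sum_{t\ R\text{-crowded}}\frac1{\ell_{r(t)}}\le CR|S|.
\end{equation}
By symmetry, it suffices to consider those $t$ that lie to the right of their
point $s$. Let $S^{(r)}$ be the set of points $s$ that arise from such
$R$-crowded $t$ with $r(t)=r$. This set is $3\ell_r$-separated, and each of its
points arises from at most $6\ell_r$ values of $t$.

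For $j\in\Z$, let $\nu_j\le|S|$ be the least number of closed intervals of length
$\ell_j$ that cover $S$. Take an optimal cover by disjoint intervals of length
$\ell_{r+R}$, as given by the greedy algorithm. The points of $S^{(r)}$ lie in
different intervals. None of these intervals contains the corresponding $s'$, so
each has a neighbor in the cover at distance less than $3^R\ell_r$. This gives at
least $|S^{(r)}|/2$ close pairs of consecutive intervals, and hence at least
$|S^{(r)}|/4$ disjoint close pairs. Each such pair fits in one interval of length
$\ell_{r-R-1}$. Therefore $|S^{(r)}|\le4(\nu_{r+R}-\nu_{r-R-1})$. The sum over $r$
telescopes to at most $4(2R+1)|S|$, which proves \eqref{eq:count}.

Every $t$ is $R$-crowded when $R\ge J$. Group the points $t$ by the first
$R\in\{27,81,243,\dots\}$ for which they are $R$-crowded. There are $O(\log J)$
groups. In the group of $R$ we have $\delta(t,S)\ge cR\beta\ell_{r(t)}$, by
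\eqref{eq:base} if $R=27$, and otherwise by \eqref{eq:gain} applied with $R/3$. By
\eqref{eq:count}, each group contributes at most $CJ|S|$, and \eqref{eq:key}
follows.

\emph{Exponential moment.} For $S\subset\{1,\dots,n-1\}$, let $V(S)$ be the volume
spanned by $\{\tilde v_s:s\in S\}$, with $V(\emptyset)=1$. Put
$\Sigma_k=\sum_{|S|=k}1/V(S)$. Since
$V(S\cup\{t\})\ge V(S)\,\delta(t,S\cup\{0,n\})$, estimate \eqref{eq:key} gives
\[
k\,\Sigma_k\le C(k+1)J\log J\;\Sigma_{k-1},\qquad\text{so}\qquad
\Sigma_k\le(CJ\log J)^k.
\]
By Ball's theorem, $(\gamma(t))_{t\in S}$ has density at most
$(4\sqrt2)^{|S|}/V(S)$. Use $e^{\kappa x}\le1+2\kappa x$ for $0\le x\le1$, expand
the product over $t$, and note that $\int(1+x^2)^{-1}dx=\pi$. The expectation in
the lemma is then at most $\sum_{k\ge0}(8\sqrt2\pi\kappa)^k\Sigma_k$, which is at
most $1+C\kappa J\log J$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:strong}]
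Let $\ell=C_0\epsilon^{-1/2}$, with $C_0$ large. Let $J\ge3$ be the largest
integer such that $J\log J\le c_2\lambda$ and $n=3^{J-2}\le c_2\ell$, where $c_2$
is small. If there is no such integer, then $\lambda\le C$ or $\epsilon\ge c$. In
that case the assertion follows from the bound $\Ef\ge c\sqrt\epsilon$ of Theorem
\ref{thm:minimax}. Otherwise,
$n/\ell\ge c\min\{1,\sqrt\epsilon\,e^{c\Phi}\}$, and it suffices to prove
$\Ef\ge n/(3\ell)$.

Take $\gamma$ from Lemma \ref{lem:curve}, and put
$\gamma_\pm(t)=\gamma(t)\pm2\min(t,n-t)$. At $t_*=(n-1)/2$ we have
$\pm\gamma_\pm(t_*)\ge n/3$. Let $\Theta$ be a smooth step from $0$ to $1$ on
$[0,1]$ that is constant near both endpoints. For either sign, define a phase
$\theta$ by $\theta(0)=0$, by $\theta'=0$ outside $[0,n]$, and by
\[
\theta'(t+x)=\gamma_\pm(t)+\bigl(\gamma_\pm(t+1)-\gamma_\pm(t)\bigr)\Theta(x)
+\alpha_t\Theta'(x)
\]
for $0\le x\le1$ and $t=0,\dots,n-1$. Here $\alpha_0,\dots,\alpha_{n-2}$ are
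uniform on $[0,1]$, independent of each other and of $\gamma$. We choose
$\alpha_{n-1}\in[0,1)$ so that $\theta(n)\in\Z$. Then $|\theta''|\le C$ and
$|\theta'|\le Cn$. For large $C_0$ and small $c_2$, the signal
\[
f(b)=\exp\bigl(2\pi i[b+\theta(t_*+b/\ell)]\bigr)
\]
therefore lies in $\cA$. Its IF at $0$ satisfies $\pm(\phi'(0)-1)\ge n/(3\ell)$.

Let $\P_\pm$ be the two resulting mixture laws of $g$. Let $\P_0$ be the law for
the signal that is $0$ when $t_*+b/\ell\in[0,n]$ and is $e^{2\pi ib}$ elsewhere.
Let $(\gamma^*,\theta^*)$ be an independent copy of $(\gamma,\theta)$ with the
same sign, and put $\mu=\ell/\sigma^2=C_0/\sqrt\lambda$. The Gaussian likelihood
formula gives
\[
1+\chi^2(\P_\pm,\P_0)=\E\exp\Bigl(\mu\Re\sum_{t=0}^{n-1}I_t\Bigr),\qquad
I_t=\int_t^{t+1}e^{2\pi i(\theta-\theta^*)}dx.
\]
On $[t,t+1]$, the derivative of $\theta-\theta^*$ is within $C$ of
$\gamma(t)-\gamma^*(t)$, and its second derivative is bounded. Integration by
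parts gives $|I_t|^2\le C/(1+(\gamma(t)-\gamma^*(t))^2)$.

Condition on $\gamma,\gamma^*$ and $\theta^*$. For $1\le t\le n-2$, the variable
$I_t$ is $e^{2\pi i(\alpha_0+\dots+\alpha_{t-1})}$ times a function of $\alpha_t$.
Among these $I_t$, those with even index and those with odd index thus each form a
martingale difference sequence. Apply the Cauchy--Schwarz inequality to the two
sums, and Hoeffding's lemma to each of their terms. Bounding $|I_0|$ and
$|I_{n-1}|$ by $1$, we obtain
\[
1+\chi^2(\P_\pm,\P_0)\le e^{2\mu}\,\E\exp\Bigl(\frac C\lambda\sum_{t=1}^{n-1}
\frac1{1+(\gamma(t)-\gamma^*(t))^2}\Bigr).
\]
By Lemma \ref{lem:curve}, applied conditionally on $\gamma^*$, this is at most
$5/4$ when $c_2$ is small. Note that small $c_2$ also forces $\lambda$ to be
large. Each $\P_\pm$ is then within total variation distance $\frac14$ of $\P_0$.
Any test between $\P_+$ and $\P_-$ consequently has error probabilities that sum
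to at least $\frac12$. An estimator with error less than $n/(3\ell)$ would give a
test with sum at most $2e^{-u}<\frac12$.
\end{proof}

\subsection{Searching for a trail in a lattice}

The two lemmas also settle the following problem from \cite{ACHZ}. We observe
independent Gaussian variables $Y_{t,j}$ of variance $1$ at the nodes
$0\le t<m$, $|j|\le t$, $j\equiv t\pmod2$. Under the null hypothesis, all means
are $0$. Under the alternative, the mean is $\mu_m>0$ along an unknown path that
starts at the origin and has steps $(1,\pm1)$, and is $0$ elsewhere. The risk of a
test, which may be randomized, is its type I error plus its largest type II error.

\begin{cor}
The minimax risk tends to $0$ if $\mu_m^2\log m\,\log\log m\to\infty$, and tends
to $1$ if $\mu_m^2\log m\,\log\log m\to0$.
\end{cor}

\begin{proof}
For the first statement, take the largest $J$ for which $n\le m$ in Lemma
\ref{lem:chain}, so that $J\asymp\log m$. At the nodes, put
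$X=sY+\sqrt{1-s^2}\,Y'$, where $s$ is uniform on $[0,1]$ and $Y'$ is fresh
standard Gaussian noise. Put $X=0$ at the other points of $\mathcal B$. Reject
the null hypothesis if $\max_Q|Q(X)|\ge(e^{-8}\mu_m\tau)^{J+1}$. Under the
alternative, $X$ has the law of noise plus $s\mu_m$ times the indicator of the
path. By \eqref{eq:small}, the type II error is at most $3\sqrt\tau$. By
Chebyshev's inequality, the type I error is at most
$\mu_m^{-2}(C_\tau/(\mu_m^2J\log J))^J$, which tends to $0$. Since $\tau>0$ is
arbitrary, the statement follows.

For the second, take the least $J\ge3$ for which $n\ge m$ in Lemma
\ref{lem:curve}. Use the random path $y(t)=2\lfloor(\gamma(t)+t)/2\rfloor-t$,
which has steps $\pm1$ and satisfies $|y-\gamma|<2$. Let $y^*$ be an independent
copy. Then $\mathbf 1\{y(t)=y^*(t)\}\le5/(1+(\gamma(t)-y^*(t))^2)$. The
likelihood ratio of the mixture therefore has second moment
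\[
\E\exp\bigl(\mu_m^2\,\#\{t<m:y(t)=y^*(t)\}\bigr)
\le e^{\mu_m^2}\bigl(1+C\mu_m^2J\log J\bigr)\to1,
\]
so the total variation distance between the mixture and the null tends to $0$.
\end{proof}

\section{Conclusions and Future Directions}

With a window matched to the noise and a persistence rule for the ridges,
Synchrosqueezing recovers components and IFs at the minimax rate, uniformly in
time, whenever any method can recover the components with small error. Beyond
that range, a different estimator locates the IFs with an error whose exponent is
optimal up to a constant factor.

Some questions remain. Our choice of $L$ uses $\epsilon$, $\eta$ and $\sigma$, and
we have not studied adaptation to unknown values. We have not optimized any
constants. For $\rho>\rho_0$, we have determined the IF error only at a single
time and without a bounded perturbation, and the test used there is not designed
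for efficient computation.

\end{document}
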